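\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The HOMFLY polynomial of almost every knot in a thickened surface]
{The HOMFLY polynomial determines almost every knot in a thickened surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moffatt conjectured that the HOMFLY polynomial of a link in a thickened surface determines its genus. We show that for almost all knots it determines the knot itself. Among the knots in thickened surfaces with at most $n$ crossings, all but a proportion $O(1/n)$ are distinguished from all of the others by their HOMFLY polynomial, and no knot of smaller genus, with any number of crossings, shares their polynomial. We also recover the genus of every positive knot of genus at least two and, on a fixed surface, of almost every knot lying over any given projection of large width.
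\end{abstract}

\maketitle

\section{Introduction}

It is an old question how much of a graph or a knot is remembered by its polynomials. Bollob\'as, Pebody and Riordan conjectured in \cite{BPR} that almost every graph is determined by its Tutte polynomial. Links in $S^3$ behave in the opposite way: Kelom\"aki, Lacabanne, Tubbenhauer, Vaz and Zhang \cite{KL+} showed that the HOMFLY polynomial, like many other invariants, detects an exponentially small proportion of the prime alternating links with at most $n$ crossings.

Here we ask the question in a thickened surface $\Sigma\times I$, where the HOMFLY polynomial acquires a variable for each conjugacy class of $\pi_1(\Sigma)$ (see \cite{Li,Pr,Tu}). Moffatt \cite{Mo} related this polynomial to the Bollob\'as-Riordan polynomial. He used the relation to read off the genus of certain alternating links built from embedded graphs, and conjectured that the genus can be recovered for every link. Dye and Kauffman \cite{DK} had earlier given a criterion for minimality of the genus in terms of the Kauffman bracket.

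Our main result, Theorem~\ref{th:main}, is that for a typical knot much more is true. Consider all oriented knots in thickened surfaces, of all genera, that have at most $n$ crossings. We prove that, apart from a proportion $O(1/n)$, each is determined up to isotopy within this collection by its HOMFLY polynomial, and that its genus is determined with no restriction on the competing knots. Since a typical knot has large genus, we also treat a fixed surface. There we show that the genus is recovered for almost every choice of crossings on \emph{any} projection of large width. We consider only knots, and we do not settle Moffatt's conjecture in full.

The closest earlier results that we know of concern theories in which crossing information is forgotten. Minimal representatives of closed curves were classified by Hass and Scott \cite{HS2} and Paterson \cite{Pa}; this underlies the tabulation of flat knots (see \cite{Ch}), and we use it below. Manturov's parity bracket \cite{Ma} reproduces suitable diagrams of free knots. For knots, two further features of a random diagram must be dealt with. One is a clasp, which is invisible to homotopy and may run through a handle that the rest of the knot misses. The other is an alternating triangle, across which no Reidemeister move is possible. We locate both in the polynomial by means of a metric of non-positive curvature adapted to the diagram.

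In section~\ref{sec:2} we fix our terminology. In section~\ref{sec:3} we construct the specialization of the HOMFLY polynomial that we need and apply it to the genus. Section~\ref{sec:4} shows that three of its coefficients classify a family of diagrams that we call sparse. The final section shows that almost every knot has such a diagram and deduces the main theorem.

\section{Knots and their projections}\label{sec:2}

\subsection{Diagrams}
Surfaces are closed, connected and oriented, and links are oriented. A \emph{projection} is a generic oriented closed curve $\ga\subset\Sigma$, regarded as a $4$-valent embedded graph. Its \emph{faces} are the pieces obtained by cutting $\Sigma$ along it, and it is \emph{cellular} if they are all discs. Monogons, bigons and triangles are disc faces with one, two and three sides. A \emph{diagram} is a projection with a sign $\ep_p=\pm1$ at each vertex $p$; this is equivalent to a choice of over-strand.

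The oriented smoothing at $p$ splits $\ga$ into two closed curves, the \emph{loops at $p$}. A \emph{clasp} is an embedded bigon whose two crossings have the same sign. To \emph{flip} an embedded triangle is to pass one of its three strands across the crossing of the other two, keeping all signs. In a diagram this is a third Reidemeister move unless each strand passes over exactly one of the others, in which case it is called a \emph{$\Delta$-move}.

We use two theorems on curves. First, if $\ga$ does not have the least possible number of vertices in its homotopy class, then it has either a subarc that closes up to a contractible curve, or two disjoint subarcs that together do so \cite{HS1}. Second, two homotopic projections that both have the least possible number of vertices are related by flips and an isotopy of $\Sigma$ \cite{HS2,Pa}.

\subsection{Essential knots}
A knot in $\Sigma\times I$ is \emph{essential} if it cannot be isotoped off $c\times I$ for any non-contractible simple closed curve $c$. It suffices to test non-separating $c$, since a knot that misses a separating curve misses one of its sides. Equivalently, the knot does not lie over a subsurface of smaller genus, which is the condition in \cite{Mo}.

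A \emph{virtual knot} is a knot in a thickened surface, taken up to isotopy, orientation preserving homeomorphisms of the surface, and the addition and removal of handles that the knot misses \cite{CKS}. By Kuperberg's theorem \cite{Ku}, it has an essential representative that is unique up to isotopy and such homeomorphisms. The genus of this representative is the \emph{genus} of the knot. The \emph{crossing number} is the least number of crossings in a diagram on any surface, and it is attained by a cellular diagram.

\section{The HOMFLY in $\Sigma\times I$}\label{sec:3}

\subsection{A specialization}
The HOMFLY skein module is the $\Z[x^{\pm1},y^{\pm1}]$-module generated by the links in $\Sigma\times I$, subject to
\[ xL_+-x^{-1}L_-=yL_0. \]
We take the \emph{HOMFLY polynomial} $P(L)$ to be the class of $L$ in this module. The polynomial of \cite{Mo} is its expression in a basis.

For the rest of this section $\Sigma$ has genus $g\geq2$. Introduce a variable $t_w$ for each non-trivial conjugacy class $w$ of $\pi_1(\Sigma)$, and put $t_1=0$. The following is a weak form of the structure theorems of \cite{Li,Pr}. As we need it for closed surfaces, we include a proof, by the method of Kalfagianni and Lin \cite{KaL}.

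\begin{proposition}\label{pr:nabla}
There is a link invariant $\nabla=\sum_{j\geq0}\nabla_jy^j$, with $\nabla_j\in\Z[\{t_w\}]$, such that
\[ \nabla(L_+)-\nabla(L_-)=y\nabla(L_0), \]
and $\nabla_0(L)=t_{w_1}\cdots t_{w_k}$ when the components of $L$ have classes $w_1,\dots,w_k$. It is determined by $P$.
\end{proposition}

\begin{proof}
We first choose a base link for each multiset of classes. Trivial classes are represented by small split unknots. Write the others as powers $u^m$ of primitive classes, where the classes $u$ are distinct even up to inversion. Take disjoint solid tori $S^1\times D^2$ with cores $u$, and represent $u^m$ by $z\mapsto(z^m,cz)$. Use a different radius $|c|>0$ for each component, and consecutive radii for equal classes. Two such curves with the same $m$ are disjoint when $c_1^m\neq c_2^m$. Hence components in the same class can be interchanged by an isotopy.

Since $\Sigma\times I$ is aspherical, the fundamental group of the space of maps $\bigsqcup S^1\to\Sigma\times I$ at the base link is the product of the centralizers of the components. The centralizer of $u^m$ is generated by $u$, which is realized by the isotopy $(e^{2\pi is}z^m,cz)$, $0\leq s\leq1$. A small unknot can be carried around any closed path by an isotopy. So every element of this group is represented by a path of embeddings.

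Set $\nabla_{-1}=0$. Suppose that $\nabla_0,\dots,\nabla_{j-1}$ satisfy the skein relation and vanish on links with a split unknot. Choose a generic homotopy from the base link to $L$. Define $\nabla_j(L)$ as the sum, over its crossing changes, of $\pm\nabla_{j-1}(L_0)$, with the plus sign for a change from $L_-$ to $L_+$.

A generic deformation of the homotopy meets two kinds of codimension two singularity: cusps, and pairs of double points. At a cusp the sum changes by the value of $\nabla_{j-1}$ on a link with a split unknot, which is zero. At a pair of double points it changes by
\[ \pm\big(\nabla_{j-1}(L_{0+})-\nabla_{j-1}(L_{0-})-\nabla_{j-1}(L_{+0})+\nabla_{j-1}(L_{-0})\big)
=\pm\big(\nabla_{j-2}(L_{00})-\nabla_{j-2}(L_{00})\big)=0. \]
By the previous two paragraphs, the sum is therefore independent of the homotopy and of the labelling of the components. It satisfies the skein relation by construction. It vanishes if $L$ has a split unknot, since the homotopy can be chosen to keep that unknot split.

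Finally, $\nabla$ satisfies the HOMFLY relation with $x=1$, in a ring of Laurent series in $y$. So it factors through the skein module.
\end{proof}

For a vertex $p$ with loops $a$ and $b$, write $m_p=t_at_b$. For a knot diagram $D$, put
\[ W(D)=\sum_p\ep_pm_p. \]
This is a version of Fiedler's small state sum \cite{Fi}.

\begin{lemma}\label{le:W}
$W$ is a knot invariant and is unchanged by $\Delta$-moves. Two knots with the same $\nabla_0$ and $\nabla_1$ are homotopic and have the same $W$.
\end{lemma}

\begin{proof}
The crossing in a first Reidemeister move has $m_p=0$. Those in a second move have equal monomials and opposite signs. A flip preserves all signs and monomials. For the last statement, $\nabla_0$ determines the homotopy class of a knot. Changing a negative crossing $p$ adds $2m_p$ to $W$ and $m_p$ to $\nabla_1$, so $W-2\nabla_1$ depends only on that class.
\end{proof}

\subsection{Recovering the genus}
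For $K\subset\Sigma\times I$, say that $P(K)$ \emph{detects the genus} if every knot $K'\subset\Sigma\times I$ with $P(K')=P(K)$ is essential. In particular $K$ itself then has genus $g$.

Let $\ga$ be a cellular projection. Its \emph{width} $\omega\geq1$ is the least number of points in which it is crossed by a non-contractible closed curve that avoids the vertices. Let $\Xi$ be the set of non-zero $\xi\in H^1(\Sigma;\Z_2)$ with $\xi(\ga)=0$. Such a $\xi$ takes the same value on the two loops at a vertex. Let $S_\xi$ be the set of vertices where this value is $1$.

\begin{lemma}\label{le:genus}
\begin{enumerate}
\item $|S_\xi|\geq\omega/2$ for every $\xi\in\Xi$.
\item Let $K$ have projection $\ga$. Suppose that for every $\xi\in\Xi$ some $m_p$ with $p\in S_\xi$ has non-zero coefficient in $W(K)$. Then $P(K)$ detects the genus.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $\xi$ by a cocycle on the edges. Since $\xi(\ga)=0$, its partial sums along $\ga$ define a function $f$ on the passages of $\ga$ through vertices. If $p'$ and $p''$ are the passages through $p$, then $p\in S_\xi$ exactly when $f(p')\neq f(p'')$. Add the coboundary of $p\mapsto f(p')$. The resulting cocycle is supported on the edges next to the passages $p''$ with $p\in S_\xi$. Its dual cycle is non-zero in homology, so it contains a non-contractible curve, which crosses $\ga$ at most $2|S_\xi|$ times.

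(2) Suppose $P(K')=P(K)$ and $K'$ misses $c\times I$, with $c$ non-separating. Let $\xi$ be intersection with $c$. Then $\xi$ vanishes on $K'$ and on every class occurring in $W(K')$. By Lemma~\ref{le:W}, $\xi\in\Xi$ and $W(K')=W(K)$, contradicting the hypothesis.
\end{proof}

\begin{theorem}\label{th:fixed}
Let $\ga$ be any cellular projection of width $\omega$ on a surface of genus $g\geq2$. The HOMFLY polynomial detects the genus for all but a proportion at most $4^g\sqrt{2/\omega}$ of the diagrams with projection $\ga$. It always does so for the diagram whose crossings are all positive.
\end{theorem}

\begin{proof}
If the hypothesis of Lemma~\ref{le:genus}(2) fails at $\xi$, then $\sum_{p\in S_\xi}\ep_p=0$. Since $S_\xi\neq\emptyset$, this is impossible when all signs are positive. For uniformly random signs it has probability at most $|S_\xi|^{-1/2}\leq\sqrt{2/\omega}$, and $|\Xi|<4^g$.
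\end{proof}

\section{Determination of sparse diagrams}\label{sec:4}

\subsection{Frames}
Call a face \emph{small} if it is a disc with fewer than twelve sides, and \emph{large} otherwise. We use the same words for its corners. Lengths along a projection are measured with each edge having length one.

\begin{definition}
A \emph{frame} $(\ga,A)$ consists of a projection $\ga$ with at least twenty vertices, and a set $A$ of disjoint embedded arcs, each lying in a face and ending at midpoints of edges, such that:
\begin{enumerate}
\item[(F1)] $\ga$ has no monogons or bigons, and each vertex has at most one small corner;
\item[(F2)] any two ends of arcs are at distance at least three along $\ga$, and the vertices of the edges containing them have no small corners;
\item[(F3)] no arc is homotopic in its face, with ends fixed, to a boundary path passing at most four corners.
\end{enumerate}
The frame is \emph{stable} if flipping any set of its triangles gives a frame with no new triangles. A \emph{sparse diagram} is a cellular diagram obtained from a stable frame by giving the vertices signs and inserting a clasp, of some sign $\ep_\al$, along each $\al\in A$.
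\end{definition}

Note that $\ga$ itself need not be cellular. A \emph{site} is a vertex of $\ga$ or an arc of $A$. The two \emph{loops} at an arc $\al$ follow $\ga$ from one end of $\al$ to the other and return along $\al$. They are homotopic to the loops at either crossing of the clasp, and they define a monomial $m_\al$ as before. The \emph{length} of a loop is the length of its part along $\ga$.

\subsection{Geodesics}
We give $\Sigma$ a metric, depending only on $\ga$, in which the edges have length one. Let $T$ be the Euclidean triangle with base $1$ and base angles $5\pi/12$, that is, a sector of the regular $12$-gon.
\begin{itemize}
\item A small face is a regular Euclidean polygon.
\item A large disc face with $k$ sides is a cone made of $k$ copies of $T$.
\item For any other face, form such a cone on each boundary component and cut off a small polygonal neighbourhood of its apex, making all the new boundary curves the same length. Complete the face by attaching a flat cylinder or a hyperbolic surface with geodesic boundary.
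\end{itemize}
Large corners have angle $5\pi/6$ and small ones at least $\pi/3$. By (F1), $\ga$ has an angle of at least $7\pi/6$ on each side whenever it passes through a vertex. The total angle is $k\pi/6\geq2\pi$ at an apex, and $7\pi/6+\pi$ at a corner of a cut. Thus the metric is locally CAT(0), $\ga$ is a closed local geodesic, and $\Sigma$ has genus at least two by Gauss--Bonnet.

We use standard facts about such metrics \cite[Chapters II.1--II.6]{BH}. A local geodesic is the only one in its homotopy class with ends fixed. Two distinct freely homotopic closed local geodesics have lifts bounding a flat strip. In particular, a closed local geodesic that somewhere has both angles greater than $\pi$ is the only one in its class. The first fact and \cite{HS1} show that $\ga$ has the least possible number of vertices.

\begin{lemma}\label{le:sites}
Let $(\ga,A)$ and $(\ga,A')$ be frames. No loop at a site is contractible. If a loop of length at least ten at a site $\sigma$ of the first frame is freely homotopic to a loop at a site $\sigma'$ of the second, then $\sigma=\sigma'$. Here arcs are identified when they are homotopic in a face with ends fixed.
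\end{lemma}

\begin{proof}
A loop at a vertex is a non-constant local geodesic path, so it is not contractible. For every loop at an arc, and every loop of length at least six at a vertex, we now find a homotopic closed local geodesic. It will run along at least two edges of $\ga$, from a vertex $u$ to a vertex $v$, and return by a \emph{chord} through the interior of a face $F$. We check the angle at $v$ on the side of $\ga$ containing the chord. The angle on the other side exceeds $7\pi/6$, and the check at $u$ is the same.

\emph{Case 1: the site is a vertex $p$, and the loop turns at a corner of a face $F$ that is not a triangle.} Let $v,p,u$ be consecutive vertices of the loop, and cut off the corner by a straight chord. If $F$ is large, the chord makes angle $\pi/12$ with $vp$. The angle at $v$ is then at least $\pi/3+5\pi/6-\pi/12>\pi$. If $F$ is a small $k$-gon, then $k\geq4$ and the neighbouring corner at $v$ is large. The angle is then $5\pi/6+\pi-3\pi/k>\pi$.

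\emph{Case 2: the site is a vertex $p$, and the loop turns at a corner of a triangle $qpr$.} Let $v,q,p,r,u$ be consecutive vertices of the loop. Then $vq$, $qr$, $ru$ are consecutive sides of the face $F$ across $qr$, which is large. Replace the path by the straight chord from $v$ to $u$ in $F$. This makes angle $\pi/6$ with $vq$, so the angle at $v$ is at least $\pi/3+5\pi/6-\pi/6=\pi$.

\emph{Case 3: the site is an arc $\al$ in a face $F$.} Let $v$ and $u$ be the vertices just before and after $\al$ on the loop. Replace the path between them by the geodesic in $F$ with the same homotopy class. As the corners of $F$ are convex, a geodesic from a corner must stop when it reaches another corner or meets a side transversely. If it left $v$ at an angle of at most $\pi/6$ with either side, then, just as in the regular $12$-gon, it would stop within three sides. This is excluded by (F3), as is a constant geodesic. The neighbouring corner at $v$ is large by (F2), so the angle at $v$ exceeds $5\pi/6+\pi/6=\pi$.

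In particular, loops at arcs are not contractible. Each of these geodesics passes straight through a vertex of $\ga$, so it is unique in its free homotopy class.

The geodesic also determines the site. Its chord is the part not on $\ga$. We are in Case~3 exactly when the chord is not homotopic in $F$ to a path along at most three sides. Then $\al$ is obtained by sliding the ends of the chord half an edge forwards from $v$ and half an edge backwards from $u$. Otherwise, continue along $\ga$ one edge forwards from $v$ and one edge backwards from $u$. If the vertices reached coincide, this vertex is the site. If not, we are in Case~2 and the site is one edge further on.

Finally, a loop of length at least ten has a geodesic of length greater than six. It is therefore not homotopic to a loop of length less than six at a vertex. So the construction applies to both loops in the statement, their geodesics coincide, and $\sigma=\sigma'$.
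\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:sparse}
The HOMFLY polynomial of a sparse diagram detects the genus. If two sparse diagrams $D$ and $D'$ on $\Sigma$ satisfy $\nabla(D)\equiv\nabla(D')\pmod{y^3}$, then they are related by third Reidemeister moves and an isotopy of $\Sigma$.
\end{theorem}

\begin{proof}
Let $(\ga,A)$ be the frame of $D$. Then
\begin{equation}\label{eq:W}
W(D)=\sum_{p\in\ga}\ep_pm_p+2\sum_{\al\in A}\ep_\al m_\al .
\end{equation}
Every site has a loop of length at least twenty. By Lemma~\ref{le:sites}, the monomials in \eqref{eq:W} are non-zero and distinct. So the monomial of every crossing of $D$ occurs in $W(D)$. Applying Lemma~\ref{le:genus} to the projection of $D$ proves the first statement.

Let $(\ga',A')$ be the frame of $D'$. By Lemma~\ref{le:W}, $\ga$ and $\ga'$ are homotopic. Both have the least possible number of vertices, so they are related by flips and an isotopy. By stability, flipping some set of triangles of $D'$ and applying an isotopy gives a sparse diagram $D''$ with a frame $(\ga,A'')$. We have $W(D'')=W(D')=W(D)$. Comparing the two expressions \eqref{eq:W} by Lemma~\ref{le:sites}, we find that the signs at the vertices agree, that $A''$ and $A$ agree up to homotopy, and that corresponding clasps have the same sign. Homotopic systems of disjoint arcs in a surface are isotopic, so we may take $D''=D$.

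Thus $D'$ comes from $D$ by flipping a set of disjoint triangles. It remains to show that none of these flips is a $\Delta$-move.

Consider a $\Delta$-move at a triangle $\tau$, taking a knot diagram $E$ to $E'$. Name the strands so that $1$ is over $2$, $2$ is over $3$, and $3$ is over $1$. Let $r$ be the crossing of $1$ and $3$, and $s$ that of $1$ and $2$. Changing $r$ makes $E$ and $E'$ isotopic. So does smoothing $r$ and changing $s$, since strand $2$ then lies above the rest. With subscripts denoting smoothings, two applications of the skein relation give
\begin{equation}\label{eq:delta}
\nabla(E)-\nabla(E')=\ep_r\ep_s\,y^2\big(\nabla(E_{rs})-\nabla(E'_{rs})\big).
\end{equation}
Strand $1$ meets $r$ and $s$ in opposite orders in $E$ and $E'$. Hence $E_{rs}$ and $E'_{rs}$ join the three incoming ends to the three outgoing ends by the two different $3$-cycles. The rest of the knot joins outgoing ends to incoming ends by a $3$-cycle too. So one of $E_{rs}$, $E'_{rs}$ is a knot. In the other, each of the three outside arcs closes up separately, and is homotopic to a loop at a vertex of $\tau$.

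Let $M_\tau$ be the product of the variables of these three loops. The coefficient of $y^2$ in \eqref{eq:delta} is $\pm M_\tau$ plus a term of degree at most one in the $t_w$. The lengths of the three loops sum to at least $37$, so one of them has length at least ten. By Lemma~\ref{le:sites}, $M_\tau$ is non-zero and determines $\tau$. It is also unaffected by flips at other triangles.

The cubic part of $\nabla_2(D)-\nabla_2(D')$ is therefore a sum of distinct terms $\pm M_\tau$, one for each $\Delta$-move. Since it is zero, there are no $\Delta$-moves.
\end{proof}

\section{Almost all knots}\label{sec:5}

A cellular diagram with $n$ crossings and a marked edge is described, up to homeomorphism, by its \emph{Gauss diagram}. This is a perfect matching of $2n$ labelled points on a circle, with each chord directed from the over-passage to the under-passage and given a sign. Every Gauss diagram occurs, so there are
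\[ N_n=4^n(2n-1)!! \]
such diagrams. In a uniformly random one, the two possible cyclic orders at the different vertices are independent and equally likely. Moving the marked edge rotates the Gauss diagram. Consider the following condition on the underlying $4$-valent graph:
\begin{equation}\tag{$*$}
\text{no connected subgraph with at most $100$ edges has more edges than vertices.}
\end{equation}

\begin{lemma}\label{le:random}
A random Gauss diagram fails $(*)$ with probability $O(1/n)$. The probability that it has no embedded monogon, bigon or triangle tends to $e^{-11/6}$.
\end{lemma}

\begin{proof}
Consider a subgraph with $v$ vertices, none isolated, and a bounded number $e$ of edges. On the circle its edges form some number $s$ of disjoint intervals, which contain $e+s$ points. Exactly $e+s-v$ chords have both ends among these points. There are $O(n^s)$ choices for the intervals and chords, and the chords are present with probability $O(n^{-(e+s-v)})$. So the expected number of such subgraphs is $O(n^{v-e})$. This proves the first statement.

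Let $X$ count the embedded faces with at most three sides. The number of possible $k$-cycles that turn at every vertex is asymptotic to $(4n)^k/2k$. Each is present with probability asymptotic to $(2n)^{-k}$, and then bounds a face with probability $2^{1-k}$. So the mean of $X$ tends to $1+\frac12+\frac13=\frac{11}6$. In the $r$-th factorial moment, tuples of disjoint faces contribute $(11/6)^r+o(1)$ by the same count. In any other tuple the union of the boundaries has more edges than vertices, so these tuples contribute $O(1/n)$. Hence $X$ converges in distribution to a Poisson variable of mean $11/6$.
\end{proof}

\begin{lemma}\label{le:local}
Let $D$ be a cellular diagram with $n\geq60$ crossings that satisfies $(*)$ and cannot be simplified by a first or second Reidemeister move. Then $D$ is sparse.
\end{lemma}

\begin{proof}
The boundary of a face never backtracks and uses each directed edge at most once. By $(*)$, every small face of $D$ is therefore bounded by a cycle. Different faces give different cycles, so any two small faces are at distance greater than $70$. There are no monogons, and every bigon is a clasp.

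Contract each bigon and triangle to a \emph{special} vertex, and call the resulting graph $G$. A non-backtracking walk in $G$ of positive length between special vertices, equal or not, has length greater than $30$. Otherwise the walk and the contracted polygons at its ends would give a subgraph violating $(*)$.

Undo every clasp, recording it by an arc, and flip any set of the triangles. Call the result $(\ga,A)$. Each clasp has a neighbouring vertex that lies in no clasp and neighbours no other, so $\ga$ has at least $n/3\geq20$ vertices. Each edge of $\ga$ covers at most two edges of $G$.

Suppose that a small face of $\ga$ is not one of the original triangles, flipped or not. Its boundary gives a non-backtracking closed walk in $G$ of length at most $22$, which must avoid the special vertices. It is therefore a small face of $D$. This gives (F1) and shows that there are no new triangles. Condition (F2) follows from the distances established above. A boundary path violating (F3) would give a non-backtracking walk of length at most $10$ from a special vertex to itself. So the frame of $D$ is stable.
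\end{proof}

Let $\K_n$ be the set of oriented virtual knots of crossing number at most $n$, each represented by its essential knot $K\subset\Sigma\times I$.

\begin{theorem}\label{th:main}
All but a proportion $O(1/n)$ of the knots $K\in\K_n$ have the following property. If $K'\subset\Sigma\times I$ is any knot with $P(K')=P(K)$, then
\begin{enumerate}
\item $K'$ is essential, and so has the same genus as $K$;
\item if $K'$ has crossing number at most $n$, then $K'$ is isotopic to $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal S\subset\K_n$ consist of the knots with a sparse diagram, and let $\mathcal E=\K_n\setminus\mathcal S$. By Theorem~\ref{th:sparse}, sparse diagrams are essential and satisfy (1). By Kuperberg's theorem, every essential representative of a member of $\mathcal S$ is isotopic to a knot with a sparse diagram.

We first bound $|\mathcal S|$ from below. By Lemmas~\ref{le:random} and~\ref{le:local}, at least $(e^{-11/6}-o(1))N_n$ Gauss diagrams are sparse and have no triangle. If two of these represent the same virtual knot, then they are homeomorphic by Theorem~\ref{th:sparse}, and so differ by one of the $2n$ rotations. Hence
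\[ |\mathcal S|\geq\big(e^{-11/6}-o(1)\big)\frac{N_n}{2n}. \]

Next we bound $|\mathcal E|$. By Lemma~\ref{le:local}, for large $n$ each member of $\mathcal E$ has a Gauss diagram that either has fewer than $n$ chords, or has $n$ chords and fails $(*)$. We count these up to rotation. A non-trivial rotation fixes no directed chord. So a diagram with $m$ chords that is invariant under a given non-trivial rotation has at most $m/2$ orbits of chords, and at most $2m(8m)^{m/2}$ diagrams have any rotational symmetry. All other diagrams lie in orbits of size $2m$. Since $N_{m-1}/N_m=1/(8m-4)$, Lemma~\ref{le:random} gives
\[ |\mathcal E|\leq 1+\sum_{m=1}^{n-1}\frac{N_m}{2m}+O\Big(\frac1n\Big)\frac{N_n}{2n}+\sum_{m=1}^n2m(8m)^{m/2}
=O\Big(\frac{N_n}{n^2}\Big). \]
Thus $|\mathcal E|=O(|\mathcal S|/n)$.

Call two virtual knots \emph{related} if they have essential representatives in the same $\Sigma\times I$ with equal HOMFLY polynomials. Homeomorphisms act on skein modules, so by Kuperberg's theorem this is an equivalence relation. By Theorem~\ref{th:sparse}, each class contains at most one member of $\mathcal S$. Therefore at most $|\mathcal E|$ members of $\mathcal S$ are related to a member of $\mathcal E$. Discard these together with $\mathcal E$. This removes a proportion $O(1/n)$ of $\K_n$.

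Let $K$ be one of the remaining knots, and let $K'$ be as in (2). By (1), $K'$ is essential, so it represents a member of $\K_n$ related to $K$. That member lies in $\mathcal S$. Hence $K$ and $K'$ both have sparse diagrams on $\Sigma$, and they are isotopic by Theorem~\ref{th:sparse}.
\end{proof}

\end{document}
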